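\documentclass{amsproc}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfe}{\mathsf{e}}

\begin{document}
\title[Symmetric Lax pairs and the Sasano system]{Symmetric difference-differential Lax pairs of rank two and the Sasano system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $2\times 2$ symmetric difference-differential Lax pairs. With no genericity assumption, every nontrivial pair is equivalent to a member of an explicit hierarchy, labelled by an integer $n$ and a polynomial of degree at most $2n+2$. The compatibility conditions are Hamiltonian systems of order $2n$, and for $n=1$ they are the five Painlev\'e equations treated by Ormerod and Rains. For every $n$, the generic member is Sasano's coupled Painlev\'e VI system of type $D_{2n+2}^{(1)}$. We give a $2\times 2$ Lax pair for this system in its standard coordinates, and show that its whole affine Weyl group acts by discrete isomonodromic deformations.
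\end{abstract}

\maketitle

\section{Introduction}

The sixth Painlev\'e equation is the first of a series of Hamiltonian systems, found by Sasano \cite{Sasano}, whose B\"acklund transformations form the affine Weyl groups of type $D_{2n+2}^{(1)}$. With $D=t(t-1)\,\dd/\dd t$, the $n$th system is
\begin{equation}\label{Sas}\tag{$\mathrm{S}_n$}
Dq_j=\frac{\partial H}{\partial p_j},\qquad Dp_j=-\frac{\partial H}{\partial q_j},\qquad j=1,\ldots,n,
\end{equation}
where
\begin{align*}
H={}&\sum_{j}H_j+2\sum_{i<j}(q_i-t)p_i\,q_j\big((q_j-1)p_j+\alpha_{2j}\big),\\
H_j={}&q_j(q_j-1)(q_j-t)p_j^2+\alpha_{2j}(\alpha_{2j}+\kappa_{j,\infty})q_j\\
&-\big[(\kappa_{j,t}-1)q_j(q_j-1)+\kappa_{j,1}q_j(q_j-t)+\kappa_{j,0}(q_j-1)(q_j-t)\big]p_j .
\end{align*}
We put $N=2n+2$ and express the parameters of \cite{FISS} through arbitrary $a_1,\ldots,a_N\in\CC$ by
\begin{gather*}
\alpha_0=1-a_1-a_2,\qquad \alpha_i=a_i-a_{i+1}\quad(1\le i\le 2n),\\
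\alpha_{N-1}=a_{N-1}+a_N,\qquad \alpha_N=a_{N-1}-a_N,\\
\kappa_{j,t}=\xi_j-a_{2j},\quad \kappa_{j,\infty}=1-\xi_j-a_{2j},\quad
\kappa_{j,1}=a_{2j+1}+\eta_j,\quad \kappa_{j,0}=a_{2j+1}-\eta_j,
\end{gather*}
where $\xi_j=a_1-\sum_{i<j}\alpha_{2i}$ and $\eta_j=a_N+\sum_{i>j}\alpha_{2i}$. The case $n=1$ is $\mathrm{P}_{VI}$.

The Lax pairs known for \eqref{Sas} grow with $n$. One has size $4n+4$ \cite{FS}, and another is a Fuchsian system of size $2n$ \cite{FISS}. We show that size two suffices if the spectral problem is a difference equation. A \emph{symmetric difference-differential Lax pair} \cite{OR} is a compatible system
\begin{equation}\label{pair}
Y(x+1)=A(x)Y(x),\qquad Y(-x)=Y(x),\qquad \partial Y(x)=\cB(x)Y(x),
\end{equation}
where $A$ and $\cB$ are rational in $x$ and $\partial$ is the derivative in a time variable. Ormerod and Rains \cite{OR} found $2\times2$ pairs of this kind for $\mathrm{P}_{VI}$, $\mathrm{P}_V$ and the three versions of $\mathrm{P}_{III}$.

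The aim of this paper is to find all $2\times 2$ pairs of this kind and the nonlinear systems they represent. There are three results.
\begin{enumerate}
\item For every $n$ and all parameters, \eqref{Sas} has an explicit $2\times2$ symmetric pair. For nonresonant parameters, \eqref{Sas} is also necessary for the difference equation to admit any rational deformation matrix (Theorem \ref{thmSas}).
\item Every generator of the affine Weyl group is a discrete isomonodromic deformation of this pair (Theorem \ref{thmWeyl}).
\item Every nontrivial $2\times 2$ symmetric pair, whatever its degree and singularities, has a polynomial normal form labelled by an integer $n$ and a polynomial $P$ with $\deg P\le 2n+2$ (Theorem \ref{thmList}). One Hamiltonian describes all the resulting systems (Theorem \ref{thmHam}). It gives the five equations of \cite{OR} when $n=1$, and \eqref{Sas} when $P$ has $2n+2$ distinct zeros (Corollary \ref{corSas}).
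\end{enumerate}

Earlier work is reviewed in \S2. The pair for \eqref{Sas} and its symmetries are in \S3, the classification is in \S4, and the Hamiltonian form is in \S5.

\section{Background and motivation}

Difference-differential Lax pairs for the Painlev\'e equations go back to Adler \cite{Adler}. The known nonsymmetric pairs of rank two are collected in \cite{JLR}, where they are all given coefficient matrices of degree two. In the symmetric setting one works with a factorization of $A$. Write $\bar f(x)=f(-x-1)$. The compatibility conditions of \eqref{pair} are
\begin{equation}\label{comp}
\bar AA=I,\qquad \cB(-x)=\cB(x),\qquad \partial A=\cB(x+1)A-A\cB(x).
\end{equation}
As in \cite{OR}, we call a deformation of $A$ \emph{isomonodromic} if the last equation holds for some rational $\cB$. Parts (i) and (ii) of the next lemma come from \cite{OR,OR2}.

\begin{lem}\label{lemB}
Let $\bar AA=I$.
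\begin{enumerate}
\item[(i)] We have $A=\bar B^{-1}B$ for some rational matrix $B$.
\item[(ii)] An even matrix $\cB=B_r$ satisfies \eqref{comp} if and only if
\begin{equation}\label{Lax}
\partial B=B_lB-BB_r\qquad\text{for some } B_l \text{ with }\bar B_l=B_l .
\end{equation}
\item[(iii)] If a rational $\cB$ satisfies the last equation of \eqref{comp}, so does its even part.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $B=(x+c)I+(c-x-1)A$ satisfies $\bar BA=B$, and it is invertible for all but finitely many $c\in\CC$. For (ii), define $B_l=(\partial B+BB_r)B^{-1}$. Then
\[
\partial A-B_r(x+1)A+AB_r(x)=\bar B^{-1}(B_l-\bar B_l)B.
\]
For (iii), the relation $\partial A=-A(\partial\bar A)A$ shows that $\cB(-x)$ is also a solution.
\end{proof}

The result we extend may be stated as follows.

\begin{thm}[{\cite[\S\S3--5]{OR}}]\label{thmOR}
Let $P=mx^4+m_1x^3+\cdots$ be a nonzero polynomial. The system
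\[
(m\tau-1)\frac{\dd z}{\dd\tau}=\frac{y}{\tau}-\frac{P(z)}{y},\qquad
(m\tau-1)\frac{\dd y}{\dd\tau}=y\Big(m_1+2mz+\frac{2z}{\tau}\Big)-P'(z)
\]
has a $2\times2$ symmetric pair with $\det B=\tau P$. For $\deg P=4,3,2,1,0$ it is a form of $\mathrm{P}_{VI}$, $\mathrm{P}_V$, $\mathrm{P}_{III}(D_6)$, $\mathrm{P}_{III}(D_7)$, $\mathrm{P}_{III}(D_8)$ respectively.
\end{thm}

The closest later work is Rains's theory of difference equations as sheaves on noncommutative surfaces \cite{Rains1,Rains2}. It counts the continuous deformations of equations with prescribed singularities, and shows that they survive generalized Fourier transforms, some of which lead to differential equations. One therefore expects a flow for $B$ of higher degree, related to some Fuchsian system, and we do not claim this expectation as new. To our knowledge, neither the pair for \eqref{Sas} nor the normal form for arbitrary pairs has appeared before.

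We borrow several ideas. Products of linear factors were used for discrete deformations in \cite{Borodin,OR2}. Our product has the shape of Sklyanin's open spin chain \cite{Sklyanin}, with the triangular form of each site used in \cite{Derkachov}. A quantum counterpart of a flow compatible with such a chain is due to Takeyama \cite{Takeyama}. The minimal degree argument in \S4 is the standard one for Baker functions \cite{SW}, and the normal form is a relative of the dressing chain \cite{VS}. The coordinates in \S5 are the usual separated variables, which \cite{OR} uses for $n=1$.

\section{A symmetric Lax pair for the Sasano system}

Let $E(\varphi)=\left(\begin{smallmatrix}1&0\\ \varphi&1\end{smallmatrix}\right)$ and
\begin{gather*}
L_j=E(q_j)\begin{pmatrix}x+a_{2j+1}&p_j\\0&x+a_{2j}\end{pmatrix}E(-q_j),\qquad L=L_1\cdots L_n,\\
G_l=\begin{pmatrix}-t&1\\x+a_1&0\end{pmatrix},\qquad
G_r=\begin{pmatrix}x+a_N&1\\x+a_N&0\end{pmatrix}.
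\end{gather*}
The associated linear problem is specified by $A=\bar B^{-1}B$, where
\begin{equation}\label{Bdef}
B=G_l\,L\,G_r,\qquad \det B=\prod_{i=1}^N(x+a_i).
\end{equation}
The deformation matrices are
\begin{equation}\label{Blr}
\begin{aligned}
B_l&=\begin{pmatrix}h_l&-t(t-1)\\-(x+a_1)(x+1-a_1)&-h_l\end{pmatrix},\\
B_r&=\begin{pmatrix}h_r&t\\(t-1)(x^2-a_N^2)&-h_r\end{pmatrix},
\end{aligned}
\end{equation}
where
\begin{gather*}
\ell_j=(q_j-t)p_j+\tfrac12\alpha_{2j},\qquad \rho_j=q_j(q_j-1)p_j+\alpha_{2j}(q_j-\tfrac12),\\
h_l=\sum_j\rho_j-\tfrac12a_N-(a_1-1)(t-\tfrac12),\qquad
h_r=a_N(t-\tfrac12)+\tfrac12(a_1-1)-\sum_j\ell_j .
\end{gather*}
Note that $\bar B_l=B_l$ and that $B_r$ is even.

\begin{thm}\label{thmSas}
For all parameters, every solution of \eqref{Sas} satisfies
\[
DB=B_lB-BB_r .
\]
Conversely, suppose that $2a_i\notin\ZZ$ and $a_i\pm a_j\notin\ZZ$ for all $i\ne j$. If analytic functions $q_j(t)$, $p_j(t)$ deform $A$ isomonodromically, then they satisfy \eqref{Sas}.
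\end{thm}

\begin{proof}
\emph{The Hamiltonian.} We have $L_j=x+c_j-S_j$, where $c_j=\frac12(a_{2j}+a_{2j+1})$ and
\[
S_j=\begin{pmatrix}p_jq_j+\frac12\alpha_{2j}&-p_j\\ q_j(p_jq_j+\alpha_{2j})&-p_jq_j-\frac12\alpha_{2j}\end{pmatrix},\qquad S_j^2=\tfrac14\alpha_{2j}^2I.
\]
Put $\langle U,V\rangle=\frac12\operatorname{tr}UV$. For a constant traceless matrix $U$, the Hamiltonian $\langle U,S_j\rangle$ moves $S_j$ with velocity $\frac12[S_j,U]$, as one checks on a basis of $\mathfrak{sl}_2$. Let
\[
\sigma_l=\begin{pmatrix}1&0\\2t&-1\end{pmatrix},\quad
\sigma_r=\begin{pmatrix}-1&2\\0&1\end{pmatrix},\quad
\omega=\tfrac14[\sigma_r,\sigma_l]=\begin{pmatrix}t&-1\\t&-t\end{pmatrix}.
\]
Then $\ell_j=\langle\sigma_l,S_j\rangle$, $\rho_j=\langle\sigma_r,S_j\rangle$ and
\begin{gather}
[\omega,S_j]=\ell_j\sigma_r-\rho_j\sigma_l,\label{omegaS}\\
2\langle\omega,S_j\rangle=-(q_j^2-2tq_j+t)p_j-\alpha_{2j}(q_j-t).\nonumber
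\end{gather}
Write $\equiv$ for equality up to a function of $t$. Expanding gives
\begin{gather*}
H_j\equiv \ell_j\rho_j-\eta_j\ell_j-(\xi_j-1)\rho_j+2c_j\langle\omega,S_j\rangle,\\
2(q_i-t)p_i\,q_j\big((q_j-1)p_j+\alpha_{2j}\big)\equiv 2\ell_i\rho_j+\alpha_{2j}\ell_i-\alpha_{2i}\rho_j .
\end{gather*}
Hence
\[
H\equiv\sum_j\big(\ell_j\rho_j-a_N\ell_j-(a_1-1)\rho_j+2c_j\langle\omega,S_j\rangle\big)+2\sum_{i<j}\ell_i\rho_j .
\]
So \eqref{Sas} implies $DL_j=\frac12[U_j,S_j]$, where
\[
U_j=\Big(\rho_j+2\sum_{i>j}\rho_i-a_N\Big)\sigma_l+\Big(\ell_j+2\sum_{i<j}\ell_i-a_1+1\Big)\sigma_r+2c_j\omega .
\]

\emph{The Lax equation.} For $0\le j\le n$ let
\[
M_j=x\omega+\Big(\frac{a_N}{2}-\sum_{i>j}\rho_i\Big)\sigma_l+\Big(\frac{a_1-1}{2}-\sum_{i\le j}\ell_i\Big)\sigma_r .
\]
Then $M_{j-1}+M_j=2(x+c_j)\omega-U_j$, and $M_{j-1}-M_j=[\omega,S_j]$ by \eqref{omegaS}. Since $S_j^2$ is scalar, $[\omega,S_j]$ anticommutes with $S_j$. Therefore
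\[
M_{j-1}L_j-L_jM_j=\tfrac12[M_{j-1}+M_j,L_j]+(x+c_j)[\omega,S_j]=\tfrac12[U_j,S_j]=DL_j,
\]
and so $DL=M_0L-LM_n$. At the two ends, multiplying out gives
\[
DG_l+G_lM_0=B_lG_l,\qquad M_nG_r=G_rB_r .
\]
These three identities prove the first claim.

\emph{The converse.} Let $\delta$ be the derivative, at fixed $t$, along the vector with components $Dq_j-\partial H/\partial p_j$ and $Dp_j+\partial H/\partial q_j$. We must show that this vector is zero. By Lemma \ref{lemB} and the first claim,
\[
\delta B=R_lB-BR_r
\]
for rational matrices with $\bar R_l=R_l$ and $R_r$ even. Their traces agree because $\delta\det B=0$, so we may take both to be traceless. Fix a generic value of $t$.

We first show that $R_l$ and $R_r$ are polynomials. Away from the zeros of $\det B$ they have the same poles. Suppose that $c$ is a pole of $R_r$. Applying the two reflections alternately, we see that the sequence $c,-c-1,c+1,-c-2,\ldots$ consists of poles until it meets a zero of $\det B$. There are finitely many poles, so it does meet one, and therefore $2c\notin\ZZ$. Since $-c$ is also a pole, the disjoint sequence $-c,c-1,-c+1,c-2,\ldots$ contains another zero. The sum or difference of these two zeros is an integer, contrary to the hypothesis. The same argument, with the reflections exchanged, applies to $R_l$.

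Now let $N_l=G_l^{-1}R_lG_l$ and $N_r=G_rR_rG_r^{-1}$. Then
\begin{equation}\label{deltaL}
\delta L=N_lL-LN_r,\qquad\text{so}\qquad N_l=LN_rL^{-1}+O(1/x).
\end{equation}
Suppose that $N_r=Cx^d+O(x^{d-1})$ with $C\neq0$ and $d\ge0$. Then $N_l$ has the same leading term. As $x\to\infty$ we have $G_r(-x)G_r(x)^{-1}\to-\sigma_r$ and $\bar G_l^{-1}G_l\to-\sigma_l$. The symmetries of $R_l$ and $R_r$ thus give
\[
\sigma_lC\sigma_l=\sigma_rC\sigma_r=(-1)^dC.
\]
For even $d$, the traceless matrix $C$ is proportional to both $\sigma_l$ and $\sigma_r$, which is impossible. For odd $d$, it is a multiple of $\omega$, so $\det C\ne0$. Then $\det R_r$ and $\det R_l$ are polynomials of degree $d$ in $x^2$ and in $x^2+x$ respectively, so their coefficients of $x^{2d-1}$ differ. This contradicts \eqref{deltaL}, which gives $\det R_l-\det R_r=O(x^{d-1})$.

Hence $N_l$ and $N_r$ vanish at infinity, and so $N_l=C_l/(x+a_1)$ and $N_r=C_r/(x+a_N)$ with $C_l$, $C_r$ independent of $x$. The matrix $L$ is invertible at $-a_1$ and $-a_N$. Taking residues in \eqref{deltaL} gives $C_l=C_r=0$, so $\delta L=0$.

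Finally, the kernels of $L_n(-a_{2n})$ and $L_n(-a_{2n+1})$ are the two eigenlines of $S_n$, and $L_1\cdots L_{n-1}$ is invertible at these two points. So $\delta L=0$ forces $\delta S_n$ to annihilate both lines, and $\delta S_n=0$. By induction $\delta S_j=0$ for all $j$. As $\alpha_{2j}\neq0$, this gives $\delta q_j=\delta p_j=0$.
\end{proof}

We turn to the symmetries. Multiplying $B$ on the left by a matrix $R=\bar R$ does not change $A$. Multiplying it on the right by an even matrix is a gauge transformation of \eqref{pair}. As in \cite{OR}, the \emph{discrete isomonodromic deformations} are built from these two operations and multiplication of $B$ by a nonzero element of $\CC(x)$.

Let $\varphi_1=q_1-t$, $\varphi_{2j}=p_j$, $\varphi_{2j+1}=q_{j+1}-q_j$ for $j<n$, and $\varphi_{2n+1}=-q_n$. The standard generators of the affine Weyl group \cite{Sasano,FS} act as follows, fixing the variables not shown:
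\begin{align*}
s_0&:\ (a_1,a_2)\mapsto(1-a_2,1-a_1);\\
s_i&:\ a_i\leftrightarrow a_{i+1},\quad \varphi_{i\pm1}\mapsto\varphi_{i\pm1}\mp\alpha_i/\varphi_i\qquad(1\le i\le 2n);\\
s_{N-1}&:\ (a_{N-1},a_N)\mapsto(-a_N,-a_{N-1}),\quad p_n\mapsto p_n-\alpha_{N-1}/(q_n-1);\\
s_N&:\ a_{N-1}\leftrightarrow a_N,\quad p_n\mapsto p_n-\alpha_N/q_n .
\end{align*}
For $i=1$ the rule for $\varphi_0$ is omitted.

\begin{thm}\label{thmWeyl}
Each generator is a discrete isomonodromic deformation of \eqref{Bdef}. Writing $x_i=x+a_i$, we have $s_i(B)=B$ for $2\le i\le 2n$, and
\begin{align*}
s_0(B)&=\frac{1}{x_1x_2}\begin{pmatrix}x_1(x+1-a_1)&-\alpha_0(q_1-t)\\0&x_2(x+1-a_2)\end{pmatrix}B,\\
s_1(B)&=E\Big(\frac{\alpha_1}{t-q_1}\Big)B,\qquad\qquad s_N(B)=B\,E\Big(\frac{\alpha_N(q_n-1)}{q_n}\Big),\\
s_{N-1}(B)&=\frac{1}{x_{N-1}x_N}\,B\begin{pmatrix}x^2-a_{N-1}^2&\alpha_{N-1}q_n/(q_n-1)\\0&x^2-a_N^2\end{pmatrix}.
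\end{align*}
\end{thm}

\begin{proof}
Let $\Lambda_i=\left(\begin{smallmatrix}0&1\\x_i&0\end{smallmatrix}\right)$. Then
\[
T_i:=\Lambda_iE(\varphi_i)\Lambda_{i+1}=\begin{pmatrix}x_{i+1}&\varphi_i\\0&x_i\end{pmatrix},
\]
and \eqref{Bdef} becomes
\[
B=\Lambda_1E(\varphi_1)\Lambda_2E(\varphi_2)\cdots\Lambda_{2n+1}E(\varphi_{2n+1})\,G_r .
\]
Exchanging $a_i$ and $a_{i+1}$ turns $T_i$ into $E(-\alpha_i/\varphi_i)\,T_i\,E(\alpha_i/\varphi_i)$. This proves the formulas for $s_1,\ldots,s_{2n}$. The generator $s_0$ changes only the first block $T_1$, and its formula is the evaluation of $s_0(T_1)T_1^{-1}$. The last two generators change only the last block $E(p_n)W$, where
\[
W=\Lambda_{N-1}E(-q_n)G_r=\begin{pmatrix}(1-q_n)x_N&-q_n\\x_{N-1}x_N&x_{N-1}\end{pmatrix}.
\]
Their formulas are the evaluations of $W^{-1}E(-\alpha_N/q_n)\,s_N(W)$ and of
\[
W^{-1}E\big(-\alpha_{N-1}/(q_n-1)\big)\,s_{N-1}(W).\qedhere
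\]
\end{proof}

It is asked in \cite[\S3]{OR} how discrete deformations of the symmetric pair relate to the standard generators. Theorem \ref{thmWeyl} supplies this relation for every $n$. For $n=1$, the products $s_0s_1$ and $s_3s_4$ each reflect two zeros of $\det B$, by a left and a right multiplication respectively, as do the transformations called $S_2$ and $S_3$ there.

\section{The complete list of symmetric Lax pairs}

We now consider an arbitrary $2\times2$ pair \eqref{comp}. Its coefficients lie in the field $k$ of meromorphic functions on a disc in the time variable. We shrink the disc whenever we take a root or solve a linear differential equation.

Two pairs are \emph{equivalent} if they are related by gauge transformations $Y\mapsto RY$ with $R\in\mathrm{GL}_2(k(x^2))$, multiplication of $B$ by nonzero elements of $\CC(x)$, and a change of time variable. A pair is \emph{trivial} if it is equivalent to one with $\cB=0$, in which case $A$ does not depend on time. A dot denotes $\dd/\dd s$.

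\begin{thm}\label{thmList}
Every nontrivial $2\times2$ symmetric difference-differential Lax pair is equivalent to a pair $\dot B=B_lB-BB_r$ in which $B$ is a polynomial in $x$ and
\begin{equation}\label{normal}
B_l=\begin{pmatrix}0&1\\x^2+x+v(s)&0\end{pmatrix},\qquad
B_r=\begin{pmatrix}0&1\\x^2+u(s)&0\end{pmatrix}.
\end{equation}
Every pair of this form is nontrivial. For such a pair there are an integer $n\ge0$ and a nonzero solution of $4\ddot\beta=\beta$ for which
\begin{equation}\label{shape}
B=\begin{pmatrix}2\dot\beta\,x^{n+1}+\cdots&\beta x^n+\cdots\\ \beta x^{n+2}+\cdots&2\dot\beta\,x^{n+1}+\cdots\end{pmatrix},
\end{equation}
where the dots are terms of lower degree. The polynomial $P=\det B$ does not depend on $s$, and $\deg P\le 2n+2$.
\end{thm}

\begin{proof}
On the space $\cV=k(x)^2$ of row vectors, define
\[
\nabla w=\partial w+w\cB,\qquad \iota_rw=w(-x),\qquad \iota_lw=\bar wA .
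\]
By \eqref{comp}, the maps $\iota_r$ and $\iota_l$ are involutions commuting with $\nabla$. The map $\phi=\iota_l\iota_r$ satisfies $\phi(hw)=h(x+1)\phi(w)$ for $h\in k(x)$.

The fixed space $\cV_r$ of $\iota_r$ is spanned over $k(x^2)$ by the rows of $I$. The fixed space $\cV_l$ of $\iota_l$ is spanned over $k(x^2+x)$ by the rows of $B$. Any choice of bases of these two spaces gives an equivalent pair, in which $B_r$ and $B_l$ are the matrices of $\nabla$ and $B$ is the transition matrix. Our task is to choose good bases.

\emph{Step 1: removing the finite poles.} Let $h\in k[x]$ be a common denominator of the entries of $\cB$, and choose $j$ so that $h(x)$ and $h(x+j)$ are coprime. Put $\cL_0=k[x]^2$ and $\cL_1=\phi^j\cL_0$. Then
\[
h(x)\nabla\cL_0\subset\cL_0,\qquad h(x+j)\nabla\cL_1\subset\cL_1 .
\]
Let $\cL$ be the $k[x]$-lattice in $\cV$ that agrees with $\cL_1$ at the primes dividing $h(x)$, and with $\cL_0$ at all other primes. Every localization of $\cL$ is stable under $\nabla$, so $\cL$ is stable. The subspaces $\cL_r=\cL\cap\cV_r$ and $\cL_l=\cL\cap\cV_l$ are then stable too. They span $\cV_r$ and $\cV_l$, because denominators can be cleared by invariant polynomials.

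\emph{Step 2: the behaviour at infinity.} We use repeatedly that $\partial\log h=O(1)$ as $x\to\infty$ for every nonzero $h\in k((1/x))$. By the cyclic vector lemma \cite[Ch.~2]{vdPS}, the space $\cV_r$ has a basis of the form $e,\nabla e$. Write
\[
\nabla^2e=f\nabla e+ge,\qquad f,g\in k(x^2).
\]
In this basis $\operatorname{tr}\cB=f$, so \eqref{comp} gives $f(x+1)-f(x)=\partial\log\det A=O(1)$. Since $f$ is even, it follows that $f=O(1)$.

Suppose that $g=O(1)$ as well. Consider the elements of $\cL_r$ whose coordinates in the basis $e,\nabla e$ are $O(x^j)$. They form a finite-dimensional $k$-space that is stable under $\nabla$ and spans $\cV_r$ for large $j$. On a smaller disc this space has a basis annihilated by $\nabla$. Two of these vectors form a basis of $\cV_r$, so the pair is trivial.

Thus $g=\gamma^2x^{2d}+\cdots$ with $\gamma\neq0$ and $d\ge1$. Solving term by term, the equation $\partial\mu+\mu^2=f\mu+g$ has exactly two solutions in $k((1/x))$, namely $\mu_\pm=\pm\gamma x^d+\cdots$.

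Say that a nonzero $k(x)$-linear map $\chi:\cV\to k((1/x))$ has \emph{exponent} $\mu$ if $\chi\nabla=(\partial+\mu)\chi$. The maps $\chi_\pm$ defined by $e\mapsto1$, $\nabla e\mapsto\mu_\pm$ have exponents $\mu_\pm$. If $\chi$ has exponent $\mu$, then $\chi(e)\neq0$, and $\mu+\partial\log\chi(e)$ solves the Riccati equation above. Hence, for one choice of sign,
\begin{equation}\label{expo}
\chi=\chi(e)\,\chi_\pm\qquad\text{and}\qquad \mu=\mu_\pm+O(1).
\end{equation}
The map $w\mapsto\chi_+(\phi^{-1}w)|_{x\to x+1}$ has exponent $\mu_+(x+1)$. By \eqref{expo} we get $\mu_+(x+1)=\mu_+(x)+O(1)$, which forces $d=1$. Take the new time $s$ with $\partial s=\gamma$ and replace $\nabla$ by $\gamma^{-1}\nabla$. The exponents become $\pm x+O(1)$.

\emph{Step 3: choosing the bases.} We treat $\cL_r$ and $\cL_l$ together. Let $\cL_*$ be either one, and let $\iota$, $x\mapsto x^*$ and $\zeta\in\{x^2,x^2+x\}$ be its involution, reflection and invariant polynomial. Define $\deg w=\deg_x\chi_+(w)$.

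The map $w\mapsto\chi_+(\iota w)|_{x\to x^*}$ has exponent $-x+O(1)$, so by \eqref{expo} it is a multiple of $\chi_-$. For $w\in\cL_*$ this gives $\deg_x\chi_-(w)=\deg w+\mathrm{const}$. The matrix of $(\chi_+,\chi_-)$ is invertible over $k((1/x))$. So the coordinates of $w$ in a fixed basis of $\cL$ are polynomials of degree at most $\deg w+\mathrm{const}$. It follows that $\deg w$ is finite and bounded below on $\cL_*\setminus\{0\}$.

Choose a nonzero $\psi\in\cL_*$ of least degree. Then
\[
\deg\nabla\psi=\deg\psi+1,\qquad \deg(\nabla^2\psi-\zeta\psi)\le\deg\psi+1 .
\]
By minimality, $\nabla^2\psi-\zeta\psi$ is a $k$-linear combination of $\nabla\psi$ and $\psi$. Rescaling $\psi$ by a function of $s$ removes the term in $\nabla\psi$. The vectors $\psi$ and $\nabla\psi$ are independent over $k(\zeta)$, since their degrees have opposite parity. In the two bases obtained this way, $B_l$ and $B_r$ are given by \eqref{normal}.

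\emph{Step 4: the shape of $B$.} The poles of $B$ do not move, since at a moving pole $\dot B$ would have a pole of higher order than $B_lB-BB_r$. Multiplying by an element of $\CC[x]$ therefore makes $B$ a polynomial. As $B_l$ and $B_r$ are traceless, $\det B$ does not depend on $s$.

Write $B=\left(\begin{smallmatrix}\sfa&\sfb\\ \sfc&\sfd\end{smallmatrix}\right)$, $U=x^2+u$ and $V=x^2+x+v$. The Lax equation reads
\begin{equation}\label{entries}
\dot\sfa=\sfc-U\sfb,\qquad \dot\sfb=\sfd-\sfa,\qquad \dot\sfc=V\sfa-U\sfd,\qquad \dot\sfd=V\sfb-\sfc .
\end{equation}
It implies
\begin{equation}\label{conseq}
2\sfc=(U+V)\sfb-\ddot\sfb,\qquad (V-U)\sfa=\dot\sfc+U\dot\sfb,\qquad \dot\sfa+\dot\sfd=(V-U)\sfb .
\end{equation}
If $\sfb=0$ these give $B=0$, so $\sfb$ has a leading term $\beta x^n$. The first two relations in \eqref{conseq}, together with $\sfd=\sfa+\dot\sfb$, give \eqref{shape}. The third gives $4\ddot\beta=\beta$.

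Finally, a trivial pair has a vector $w=(w_1,w_2)\neq0$ with $\nabla w=0$. For \eqref{normal} this means $w_1=-\dot w_2$ and $\ddot w_2=(x^2+u)w_2$. This is impossible because $\deg_x\ddot w_2\le\deg_xw_2$.
\end{proof}

\section{A symmetric version of the hierarchy}

Consider a pair in the normal form \eqref{normal}, \eqref{shape} with $n\ge1$, and write
\[
P(x)=mx^{2n+2}+m_1x^{2n+1}+\cdots,\qquad m=4\dot\beta^2-\beta^2 .
\]
We introduce the time $t$ and coordinates $z_j$, $y_j$ by
\begin{equation}\label{coords}
t=-\beta^2,\qquad \sfb=\beta Q,\qquad Q=\prod_{j=1}^n(x-z_j),\qquad y_j=\frac{\sfa(z_j)}{2\dot\beta}.
\end{equation}
A prime denotes $\partial/\partial x$. Let $Z=\sum_jz_j$ and
\begin{equation}\label{K}
K=\sum_{j=1}^n\frac{(t-m)y_j-P(z_j)/y_j}{\prod_{i\ne j}(z_j-z_i)}-(t-m)\sum_{j=1}^nz_j^2+m_1Z+mZ^2 .
\end{equation}

\begin{thm}\label{thmHam}
Fix $n\geq1$, a nonzero polynomial $P$ of degree at most $2n+2$, and a nonzero solution of $4\ddot\beta=\beta$ with $4\dot\beta^2-\beta^2=m$. On the set where the $z_j$ are distinct and the $y_j$ are nonzero, \eqref{coords} identifies the pairs in normal form having these data with the solutions, up to relabelling, of
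\begin{equation}\label{Ksys}
t(t-m)\frac{\dd z_j}{\dd t}=y_j\frac{\partial K}{\partial y_j},\qquad
t(t-m)\frac{\dd y_j}{\dd t}=-y_j\frac{\partial K}{\partial z_j}.
\end{equation}
\end{thm}

\begin{proof}
Put $\lambda=2\dot\beta$ and $Y_j=\lambda y_j$. Let $\sfe$ be the unique polynomial with leading term $2\lambda x^{n+1}$ such that
\begin{equation}\label{edef}
\sfe(z_j)=Y_j+\frac{P(z_j)}{Y_j},\qquad \sfe^2=4P+(4x^2+2x)\sfb^2+O(x^{2n}).
\end{equation}
The second condition fixes its coefficient of $x^n$, and the first fixes the rest. We claim that the Lax equation \eqref{entries} is equivalent to
\begin{equation}\label{Dub}
\sfb'(z_j)\dot z_j=Y_j-\frac{P(z_j)}{Y_j},\qquad \sfb'(z_j)\dot Y_j=Y_j\sfe'(z_j)-P'(z_j).
\end{equation}

Assume \eqref{entries}. Then $\sfd(z_j)=P(z_j)/Y_j$. The identity
\begin{equation}\label{detid}
4P=(\sfa+\sfd)^2-\dot\sfb^2-4\sfb\sfc
\end{equation}
and the first relation in \eqref{conseq} show that $\sfa+\sfd=\sfe$. Differentiating $\sfb(z_j)=0$ gives the first equation of \eqref{Dub}. Next, differentiating $\sfa\sfd-\sfb\sfc=P$ in $x$ gives $\sfb'\sfc=\sfa'\sfd+\sfa\sfd'-P'$ at $z_j$. Combining this with $\dot Y_j=\dot\sfa(z_j)+\sfa'(z_j)\dot z_j$, we obtain
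\begin{equation}\label{key}
\sfb'\,(\dot\sfa-\sfc)=\sfb'\dot Y_j-Y_j\sfe'+P'\qquad\text{at }x=z_j .
\end{equation}
The left side vanishes by \eqref{entries}, which gives the second equation of \eqref{Dub}.

Conversely, assume \eqref{Dub} and set $\sfa=\frac12(\sfe-\dot\sfb)$ and $\sfd=\frac12(\sfe+\dot\sfb)$. The first equation gives $\sfa(z_j)=Y_j$ and $\sfd(z_j)=P(z_j)/Y_j$, so $\sfc=(\sfa\sfd-P)/\sfb$ is a polynomial. The derivation of \eqref{key} still applies, so the second equation shows that $U=(\sfc-\dot\sfa)/\sfb$ is a polynomial. Differentiating $\sfa\sfd-\sfb\sfc=P$ in $s$ gives
\[
\sfb\dot\sfc=\sfd(\dot\sfa-\sfc)+\sfa(\dot\sfd+\sfc).
\]
Since $\sfa(z_j)\ne0$, it follows that $V=(\dot\sfd+\sfc)/\sfb$ is a polynomial and that all of \eqref{entries} holds. Moreover $V-U=\dot\sfe/\sfb=x+O(1)$, because $2\dot\lambda=\beta$. By \eqref{edef} and \eqref{detid},
\[
V+U=(2\sfc+\ddot\sfb)/\sfb=2x^2+x+O(1).
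\]
So $U=x^2+u$ and $V=x^2+x+v$, and the claim is proved.

It remains to rewrite \eqref{Dub} in the time $t$. We have $\lambda^2=m-t$ and
\[
t(t-m)\frac{\dd}{\dd t}=-\lambda\beta\frac{\dd}{\dd s},\qquad t(t-m)\frac{\dd\log\lambda}{\dd t}=\frac t2 .
\]
Write $-\lambda\sfe=(g_1x+g_0)Q+F$ with $\deg F<n$. From \eqref{edef},
\[
F(z_j)=(t-m)y_j-\frac{P(z_j)}{y_j},\qquad g_1=2(t-m),\qquad g_0=\frac t2-m_1-2mZ .
\]
Thus \eqref{Dub} becomes
\begin{align*}
t(t-m)\frac{\dd z_j}{\dd t}&=\frac{(t-m)y_j+P(z_j)/y_j}{Q'(z_j)},\\
t(t-m)\frac{\dd\log y_j}{\dd t}&=\frac{F'(z_j)+P'(z_j)/y_j}{Q'(z_j)}+2(t-m)z_j-m_1-2mZ .
\end{align*}
The first sum in \eqref{K} is the coefficient of $x^{n-1}$ in $F$. Differentiating the interpolation conditions for $F$ shows that its derivative in $z_j$ is $-(F'(z_j)+P'(z_j)/y_j)/Q'(z_j)$. Hence the last two equations are \eqref{Ksys}.
\end{proof}

For each $n$ we therefore have $2n+3$ families, one for each degree of $P$. When $n=1$, the substitution $\tau=1/(m-t)$ turns \eqref{Ksys} into the system of Theorem \ref{thmOR}. So the second order members of the hierarchy are exactly the five equations of \cite{OR}. When $m\neq0$ we may rescale $B$ so that $m=1$, and we recover the Sasano system.

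\begin{cor}\label{corSas}
Let $a_1,\ldots,a_N$ be distinct and let $P=\prod_i(x+a_i)$. With $B$ given by \eqref{Bdef}, let $z_1,\ldots,z_n$ be the zeros of $B_{12}$ and put $y_j=B_{11}(z_j)/(1-t)$. The map from $(q,p)$ to the unordered set of pairs $(z_j,y_j)$ is a birational equivalence between \eqref{Sas} and \eqref{Ksys}.
\end{cor}

\begin{proof}
The leading terms of $B_{11},B_{12},B_{21},B_{22}$ are $(1-t)x^{n+1}$, $-tx^n$, $x^{n+2}$ and $x^{n+1}$. Choose $s$ with $D=\sqrt{t(t-1)}\,\dd/\dd s$. Then \eqref{Blr} is brought to the form \eqref{normal} by multiplying $B$ on both sides by lower triangular matrices that have determinant one and do not depend on $x$. This preserves the zeros of $B_{12}$, the values of $B_{11}$ at those zeros divided by its leading coefficient, and the product of the leading coefficients of $B_{12}$ and $B_{21}$. So $\beta^2=-t$, and our $t,z_j,y_j$ are those of \eqref{coords}. By Theorems \ref{thmSas} and \ref{thmHam}, the map takes solutions to solutions wherever the $z_j$ are distinct and the $y_j$ are nonzero.

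This open set is not empty. At $q=p=0$ we have $z_j=-a_{2j+1}$ and $B_{11}(z_j)=(z_j+a_N)\prod_i(z_j+a_{2i})\ne0$.

Suppose that two points of this set, with matrices $B$ and $\tilde B$, have the same image. Then $\tilde B_{12}=B_{12}$, and the diagonal entries differ by constant multiples of $B_{12}$. Since the determinants agree, $\tilde B=E(\gamma)BE(\gamma')$ for constants $\gamma,\gamma'$. At $x=-a_N$ both matrices have rank one and zero first column, so $\gamma'=0$. At $x=-a_1$ both have rank one and zero second row, so $\gamma=0$. Hence $\tilde L=L$.

The kernels of $L(-a_{2n})$ and $L(-a_{2n+1})$ determine $S_n$. By induction $L$ determines every $S_j$, and hence $(q,p)$. The map is therefore generically injective between irreducible complex varieties of dimension $2n$, so it is birational.
\end{proof}

\section{Discussion}

In rank two, the symmetry $Y(-x)=Y(x)$ leaves very little freedom. Every nontrivial pair is an intertwiner, polynomial in $x$, between two Schr\"odinger equations with spectral parameters $x^2$ and $(x+\frac12)^2$. The degree of the intertwiner fixes the order of the nonlinear system, and its determinant fixes the parameters.

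The list in Theorem \ref{thmList} is exhaustive but has repetitions, since discrete isomonodromic deformations relate different polynomials $P$. We have identified the members with $n=1$ and those for which $P$ has $2n+2$ distinct zeros. We expect the members with $n=2$ and $\deg P<6$ to be the degenerate Sasano systems studied in \cite{Kawakami}, but we have not proved this. The classification of symmetric pairs of higher rank is also left open.

\end{document}
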